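\documentclass[12pt]{article}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{fullpage}

\DeclareMathOperator{\quo}{quo}
\DeclareMathOperator{\meas}{meas}
\def\Enn{\mathbb{N}}
\def\Zee{\mathbb{Z}}
\def\Que{\mathbb{Q}}
\def\Ree{\mathbb{R}}
\def\Quep{\Que^{\geq 0}}
\def\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{Cobham's Theorem for Nowhere Dense\\ Automatic Sets of Rational Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rowland and Shallit conjectured that a set of rational numbers that is automatic in two multiplicatively independent bases is the set of quotients of a semilinear set. We prove this for all nowhere dense sets, and list the sets that occur. The hypothesis cannot be omitted. For an arbitrary set automatic in two such bases, we show that its closure has only countably many points outside the closure of its interior.
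\end{abstract}

\section{Introduction}

Fix an integer $k\geq 2$, and write $\Enn=\{0,1,2,\ldots\}$ and $\Sigma_k=\{0,1,\ldots,k-1\}$. A word $w=d_1d_2\cdots d_n$ over the alphabet $\Sigma_k^2$ of pairs of digits stands for the vector
$$[w]=\sum_{1\leq i\leq n} d_i k^{n-i}\in\Enn^2 .$$
The quotient of a nonzero vector $\zeta=(\zeta_1,\zeta_2)$ with non-negative coordinates is $\quo(\zeta)=\zeta_1/\zeta_2\in[0,\infty]$. The following notion is studied in \cite{RS,SS}.

\begin{definition}
A set $S\subseteq\Quep$ is \emph{$k$-automatic} if $S=\{\quo[w] : w\in L\}$ for some regular language $L\subseteq(\Sigma_k^2)^*$ whose words all have nonzero denominator.
\end{definition}

Fractions need not be in lowest terms, and one accepted representation is enough to put a number in $S$.

Two bases $k,\ell\geq 2$ are \emph{multiplicatively independent} if $\log k/\log\ell$ is irrational. For sets of integers, written in the usual way, there is a classical result \cite{Cobham}.

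\begin{theorem}[Cobham]
A subset of $\Enn$ that is automatic in two multiplicatively independent bases is ultimately periodic.
\label{cobham}
\end{theorem}

A subset of $\Enn^2$ is \emph{semilinear} if it is a finite union of sets $v_0+\Enn v_1+\cdots+\Enn v_r$ with $v_i\in\Enn^2$. For $A\subseteq\Enn^2$ let $q(A)=\{P/Q : (P,Q)\in A,\ Q\neq0\}$. The main problem left open by Rowland and Shallit \cite{RS} is the following.

\begin{conjecture}
A set $S\subseteq\Quep$ is automatic in two multiplicatively independent bases if and only if $S=q(A)$ for a semilinear set $A$.
\label{conj}
\end{conjecture}

We prove the conjecture for every set that is not dense in any interval. By a \emph{fractional progression} we mean a set
$$\Bigl\{\frac{an+b}{cn+d} : n\in\Enn\Bigr\},\qquad a,b,c,d\in\Enn,\quad d\geq1 .$$
Single points are included.

\begin{theorem}
Let $k$ and $\ell$ be multiplicatively independent, and let $S\subseteq\Quep$ be nowhere dense. The following are equivalent:
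\begin{itemize}
\item[(a)] $S$ is both $k$-automatic and $\ell$-automatic;
\item[(b)] $S=q(A)$ for a semilinear set $A\subseteq\Enn^2$;
\item[(c)] $S$ is a finite union of fractional progressions.
\end{itemize}
\label{main}
\end{theorem}

This contains Theorem~\ref{cobham}, which is used in its proof. Without the density hypothesis the statement is false (Example~\ref{six}), and we do not describe $S$ inside the intervals where it is dense. The next result, however, needs no such hypothesis. It asks only that the two bases produce the same closure.

\begin{theorem}
Let $k$ and $\ell$ be multiplicatively independent. Suppose that a $k$-automatic set and an $\ell$-automatic set of rationals have the same closure $X$. Then only countably many points of $X$ lie outside the closure of the interior of $X$.
\label{closure}
\end{theorem}

The automatic sets of rationals are not closed under intersection or complement \cite{RS}, and they can encode computations of Turing machines \cite{ESS}. So the logical proofs of Cobham's theorem are not available here.

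The closest earlier results concern sets of real numbers whose base-$k$ expansions are recognized by automata. These are due to Boigelot, Brusten and Bruy\`ere \cite{BBB}, Adamczewski and Bell \cite{AB}, and Charlier, Leroy and Rigo \cite{CLR}. Feng and Wang \cite{FW} proved a related theorem for self-similar sets with the open set condition. The closure of an automatic set of rationals is a different kind of object. It is the image of a planar fractal under the nonlinear map $\quo$, and the parts of this image can overlap with unbounded multiplicity.

Our proof looks at the end $\beta$ of a gap in the closure. There the overlaps disappear: only finitely many points of the fractal have quotient $\beta$. Comparing the two bases then shows that the linear projection of the fractal in direction $\beta$ contains an interval. If two paths of the automaton have the same projection, we use the freedom to exchange them to build an interval in the closure (Theorem~\ref{collision}). If this happens at no gap, the fractal lies on a line (Theorem~\ref{core}).

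Several ideas are borrowed. Rescaling at a boundary point in two bases is used in \cite{BBB}. The rationality of extreme points goes back to Schaeffer and Shallit \cite{SS}. Producing intervals from a condition that reproduces itself at smaller scales is the method of Moreira and Yoccoz \cite{MY}; see also Takahashi \cite{Tak}. Those authors perturb the fractal, whereas ours is fixed. The last case uses a disjointness argument familiar from Schief \cite{Schief}, and Besicovitch's projection theorem, which Simon and Solomyak \cite{SiSo} applied to radial projections.

\section{Representing limit points}

All closures are taken in the compact interval $[0,\infty]$. Let $S$ be $k$-automatic. We may assume that no word of $L$ begins with $[0,0]$. Take a deterministic automaton for $L$, and delete the states that lie on no accepting path. We identify a path with its label when its first state is understood.

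A \emph{component} is a strongly connected component of the automaton with at least one edge. For a state $s$ in a component, let $E_s\subseteq[0,1]^2$ be the compact set of all sums $\sum_{i\geq1}d_ik^{-i}$, where $d_1d_2\cdots$ is an infinite path from $s$ inside that component. For every $n$ we have
\begin{equation}
E_s=\bigcup_w k^{-n}\bigl([w]+E_{t(w)}\bigr),
\label{self}
\end{equation}
where $w$ runs over the paths of length $n$ from $s$ inside the component, and $t(w)$ is the last state of $w$. The sets in this union are the \emph{cylinders of level $n$}. We use the same name for their translates in $z+E_s$. If $s$ and $t$ are in the same component, then $E_s$ contains a scaled translate of $E_t$.

\begin{definition}
A \emph{piece} in base $k$ is a set $\quo(z+E_s)$, where $z\in\Enn^2$ is nonzero.
\end{definition}

\begin{lemma}
The closure of $S$ is the union of $S$ and the countably many pieces $\quo([u]+E_s)$, where $u$ is a nonempty path from the initial state to a state $s$ in a component. Every accumulation point of $S$ lies in one of these pieces.
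\label{pieces}
\end{lemma}

\begin{proof}
Each prefix of an infinite path from the initial state can be completed to an accepted word by a bounded number of letters. The first letter is nonzero, so the quotients of these words tend to $\quo(\sum d_ik^{-i})$. Conversely, by compactness, every accumulation point of $S$ comes from an infinite path in this way. Finally, every infinite path eventually stays in one component.
\end{proof}

For real $\alpha$ let $\pi_\alpha(\zeta)=\zeta_1-\alpha\zeta_2$. If $\zeta_2>0$, then
\begin{equation}
\quo(\zeta)-\alpha=\pi_\alpha(\zeta)/\zeta_2 .
\label{lin}
\end{equation}
When a rational $\beta=p/q$ is under discussion, we write $\varphi(\zeta)=q\zeta_1-p\zeta_2$. This form is integral on $\Zee^2$, and it equals $q\pi_\beta$. For $\beta=\infty$ we define $\varphi$ by taking $(p,q)=(1,0)$.

\section{Examples}

\begin{example}
The set $\{(k^n-1)/(k^m-1) : 1\leq m<n\}$ is $k$-automatic \cite{RS}. Its closure is countable, and it accumulates at $k,k^2,k^3,\ldots$. A fractional progression has at most one accumulation point. So by Theorem~\ref{main} this set is automatic in no base independent of $k$.
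\end{example}

\begin{example}
Let $S$ consist of the quotients of the positive integers whose base-$4$ digits are all $0$ or $1$. Its pieces are radial projections of a self-similar set of dimension $1$ that is not on a line. They have measure zero by \cite{SiSo}, so $S$ is nowhere dense. It has infinitely many accumulation points, and hence it is automatic only in bases that are powers of $2$.
\end{example}

\begin{example}
Let $S=\{n/6^i : n,i\in\Enn\}=\{n/12^i : n,i\in\Enn\}$. This set is automatic in the independent bases $6$ and $12$. It is the analogue of an example for real numbers in \cite{BBB}.

Suppose that $A=v_0+\Enn v_1+\cdots+\Enn v_r$ and $q(A)\subseteq S$. Let $(a,b)$ be one of $v_1,\ldots,v_r$, with $b>0$, and let $(P,Q)\in A$. The greatest common divisor of $P+na$ and $Q+nb$ divides $Pb-Qa$, while the numbers $Q+nb$ have arbitrarily large prime factors. Hence $Pb=Qa$. So either $q(A)$ is a single point, or all pairs in $A$ have the same denominator. It follows that $S$, whose denominators are unbounded, is not the quotient set of a semilinear set.
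\label{six}
\end{example}

\section{Basic results}

We need the following facts from \cite{RS}.

\begin{theorem}
\begin{itemize}
\item[(a)] The $k$-automatic sets of rationals are closed under intersection with intervals whose endpoints are rational or infinite. They are also closed under taking images by $x\mapsto 1/x$ (omitting $0$) and, for $\beta\in\Quep$, by $x\mapsto\beta x$, $x\mapsto\max(x-\beta,0)$ and $x\mapsto\max(\beta-x,0)$.
\item[(b)] A subset of $\Enn$ that is $k$-automatic as a set of rationals is $k$-automatic as a set of integers.
\end{itemize}
\label{known}
\end{theorem}

Next come three lemmas about pieces.

\begin{lemma}
A piece either has no isolated points, or is a single point of $\Quep\cup\{\infty\}$.
\label{perfect}
\end{lemma}

\begin{proof}
If $\alpha$ is isolated in $\quo(z+E_s)$, then some cylinder of $z+E_s$ lies on the line through the origin with quotient $\alpha$. This cylinder contains a scaled translate of $E_s$, so $z+E_s$ lies on a parallel line. The two lines meet, so they coincide. Ultimately periodic paths give rational points of $E_s$, so $\alpha$ is rational or infinite.
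\end{proof}

\begin{lemma}
Each $E_t$ is contained in the convex hull of a finite set $V_t\subseteq E_t\cap\Que^2$.
\label{polygon}
\end{lemma}

\begin{proof}
Let $\psi$ be a linear form, and let $m_t$ be its minimum on $E_t$. By \eqref{self}, from each state $t$ we can choose an edge, with label $d$ and end $t'$, such that $m_t=(\psi(d)+m_{t'})/k$. Following the chosen edges from $t$ gives an ultimately periodic path, and so a rational point of $E_t$ at which $\psi=m_t$. There are only finitely many ways to choose one edge at each state. Let $V_t$ be the set of points they give. Every linear form has the same minimum on $V_t$ as on $E_t$, and the result follows.
\end{proof}

\begin{lemma}
Let $F$ be a piece in base $k$, and let $\beta$ be a rational accumulation point of $F$. There are an integer $b\geq1$ and points $x_m\in F$ such that $k^{bm}(x_m-\beta)$ tends to a finite nonzero limit.
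\label{pump}
\end{lemma}

\begin{proof}
Write $F=\quo(z+E_s)$. Take $\zeta=z+\sum d_ik^{-i}\in z+E_s$ with $\varphi(\zeta)$ nonzero and very small. The integers $r_n=\varphi(k^nz+[d_1\cdots d_n])$ are within $p+q$ of $k^n\varphi(\zeta)$. So they stay in a fixed finite set for a long time, and there are two times $n$ and $n+b$ with the same state and the same value of $r_n$.

Insert $m$ more copies of $d_{n+1}\cdots d_{n+b}$ at that place. The resulting point $\zeta^{(m)}\in z+E_s$ has $\varphi(\zeta^{(m)})=k^{-bm}\varphi(\zeta)$. These points converge to a nonzero vector with quotient $\beta$, whose second coordinate is therefore positive. Now put $x_m=\quo(\zeta^{(m)})$ and use \eqref{lin}.
\end{proof}

\section{Sets with countable closure}

\begin{theorem}
Let $k$ and $\ell$ be multiplicatively independent. Suppose that a $k$-automatic set $S$ and an $\ell$-automatic set $S'$ have the same closure $X$, and that $X$ is countable. Then $S$ is a finite union of fractional progressions.
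\label{countable}
\end{theorem}

We first bound the representations near an isolated accumulation point.

\begin{lemma}
Let $\beta\in\Quep\cup\{\infty\}$, and suppose that some neighbourhood of $\beta$ contains no other accumulation point of $S$. Then there is an integer $C$ such that every $x\in S$ close enough to $\beta$ has a representation $w\in L$ with $|\varphi[w]|\leq C$.
\label{bounded}
\end{lemma}

\begin{proof}
Let $H=p+q$, and let $N$ be the number of states. For a nonzero vector $(P,Q)$ put $\delta(P,Q)=|\varphi(P,Q)|/(P+Q)$. This is a continuous function of $P/Q$ that vanishes only at $\beta$.

Let $w$ be a shortest representation of $x$ in $L$, and suppose that $|\varphi[w]|>3Hk^N$. Deleting the last $N$ letters of $w$ leaves a nonempty word $u$ with $|\varphi[u]|>2H$. For any word $u'$, the vector $k^{-|u'|}[uu']$ lies in $[u]+[0,1]^2$. Hence
$$\tfrac16\,\delta[u]\leq\delta[uu']\leq\tfrac32\,\delta[u].$$

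The last $N$ letters of $w$ contain a loop. So $w=u_1vu_2$, where $u$ is a prefix of $u_1$, the word $v$ is nonempty, and $u_1v^iu_2\in L$ for all $i\geq0$. The vectors $[u_1v^iu_2]$ have the form $k^{i|v|}a+b$ for fixed $a,b\in\Que^2$. Their quotients are therefore all equal or all distinct.

They are not all equal, as $w$ is shortest. So they accumulate at a point where $\delta$ is within a factor $9$ of $\delta[w]>0$. This is impossible if $x$ is close to $\beta$. Thus $C=3Hk^N$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{countable}]
Let $X'$ be the set of accumulation points of $X$. A nonempty compact set without isolated points is uncountable. So by Lemmas~\ref{pieces} and \ref{perfect}, every piece of Lemma~\ref{pieces} is a single point, and $X'\subseteq\Quep\cup\{\infty\}$.

Let $\beta$ be an isolated point of $X'$. The other points of $X$ near $\beta$ are isolated in $X$, so they belong to both $S$ and $S'$. Put $h(x)=1/|x-\beta|$ if $\beta$ is finite, and $h(x)=x$ otherwise. By Lemma~\ref{bounded}, the map $C!\,h$ sends the part of $S$ in a small open interval on either side of $\beta$ to a set of integers. By Theorem~\ref{known} this set of integers is automatic in both bases, and by Theorem~\ref{cobham} it is ultimately periodic. So near $\beta$ the set $S$ is a finite union of fractional progressions.

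We claim that there are only finitely many such $\beta$. On at least one side of $\beta$, the ultimately periodic set is infinite. So for some $c>0$ and all large $n$, there are at least $ck^n$ points $x\in S$ near $\beta$ with $h(x)\leq k^n$. Their representations from Lemma~\ref{bounded} have length at most $n+O(1)$. Every prefix $u$ of such a representation satisfies $|\varphi[u]|\leq C+p+q$.

These words are thus paths in a finite graph whose vertices are the pairs (state, value of $\varphi$). There are exponentially many of them, so some vertex carries two distinct closed paths $v,v'$ of the same length $j$. Then $\varphi[v]=\varphi[v']$. If $t$ is the state at this vertex, then $[v]/(k^j-1)$ and $[v']/(k^j-1)$ are distinct points of $E_t$ with the same value of $\varphi$. But $E_t$ lies on a line, because the pieces it defines in Lemma~\ref{pieces} are single points. The direction of this line determines $\beta$. So each state accounts for at most one $\beta$, which proves the claim.

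The isolated points of the countable compact set $X'$ are dense in it, so $X'$ is finite. Only finitely many points of $S$ lie outside the chosen neighbourhoods of the points of $X'$, and the theorem follows.
\end{proof}

\section{Collisions and intervals}

This section involves only one base. We fix a component, and all paths are taken inside it.

\begin{definition}
A \emph{collision} for $\beta$ is a pair of distinct paths $v,v'$ with the same first state, the same last state and the same length, such that $\pi_\beta[v]=\pi_\beta[v']$.
\end{definition}

\begin{theorem}
Let $F=\quo(z+E_s)$ be a piece, and let $\beta\in F$ be rational. Suppose that $\pi_\beta(E_s)$ contains an interval and that there is a collision for $\beta$. Then every neighbourhood of $\beta$ contains an interval that lies in $F$.
\label{collision}
\end{theorem}

Here is the idea. To show that $y\in\pi_\alpha(E_s)$, we build a path letter by letter and keep a remainder bounded. If $\alpha$ is within about $k^{-h}$ of $\beta$, then replacing $v$ by $v'$ has almost no effect on the remainder for $h$ steps. We use this delayed effect to steer the remainder into a place where it tolerates small errors, and where the path can run through $v$ again.

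Write $T_t=\varphi(E_t)$. Every $T_t$ contains an interval, and
\begin{equation}
T_t=\bigcup_{t\xrightarrow{\,d\,}t'}\bigl(\varphi(d)+T_{t'}\bigr)/k .
\label{tile}
\end{equation}
Let $v,v'$ be the collision, let $t_1$ be its last state, and let $\Delta$ be the second coordinate of $[v']-[v]$. Since $[v]\neq[v']$ and $\varphi[v]=\varphi[v']$, we have $\Delta\neq0$. We write $\|x\|$ for the distance from $x$ to the nearest integer. A set of integers is \emph{$g$-separated} if any two of its elements differ by at least $g$.

\begin{lemma}
There are $\theta\in\Ree$, $\gamma>0$ and $g\in\Enn$ with the following property. If $y\in T_t$ and $\|y-\theta\|<2\gamma$, then there is a path $w$ from $t$, of length at most $g$ and ending with $v$, such that the $\gamma$-neighbourhood of $k^{|w|}y-\varphi[w]$ lies in $T_{t_1}$.
\label{magic}
\end{lemma}

\begin{proof}
Start with $\Theta=(0,1)$. Treat in turn the finitely many pairs $(t,r)$, with $r\in\Zee$, for which $T_t$ meets $r+(0,1)$. If $T_t$ misses $r+\Theta$, do nothing. Otherwise some cylinder of $E_t$ is mapped into $r+\Theta$ by $\varphi$. Extend its path to a path $w_{t,r}$ ending with $v$. The image of the smaller cylinder contains an open interval $r+\Theta'$, and we replace $\Theta$ by $\Theta'$.

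At the end, whenever $T_t$ meets $r+\Theta$, we have
$$r+\Theta\subseteq k^{-|w_{t,r}|}\bigl(\varphi[w_{t,r}]+T_{t_1}\bigr).$$
Choose $\theta$ and $\gamma$ with $(\theta-3\gamma,\theta+3\gamma)\subseteq\Theta$, and let $g$ bound the lengths of the $w_{t,r}$.
\end{proof}

The lemma remains true if we decrease $\gamma$ or increase $g$. Assume that $T_{t_1}$ contains an interval of length $2\gamma$. Fix $m$ with $2^{-m}<\gamma/8$. Assume that $k^{-g}<\gamma/(4m)$, and that some closed path of length at most $g$ ends with $v$. Put
$$R=m2^m,\qquad \Lambda=R(4g+2gm^2).$$
Call a real number \emph{rich} if the base-$k$ expansion of its fractional part is ultimately periodic, with a period that contains every word of length $2\Lambda+2g$. Rich numbers are dense in $\Ree$.

\begin{lemma}
For each rich number $\sigma$ there is an integer $A\geq\Lambda$ with the following property. Let $i_1<\cdots<i_m$ be $g$-separated integers in an interval of length $\Lambda+g$, and let $n\geq i_m+A$. Then there are $2g$-separated integers $n_1,\ldots,n_R$, in a subinterval of $[n,n+A]$ of length $\Lambda$, such that
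$$\bigl\|\sigma k^{n_a-i_\nu}-2^{-\nu}\bigr\|<\frac{\gamma}{4m}\qquad(1\leq a\leq R,\ 1\leq\nu\leq m).$$
\label{rich}
\end{lemma}

\begin{proof}
Choose $2g$-separated integers $u_1,\ldots,u_R\in[0,\Lambda]$ so that the $mR$ numbers $u_a-i_\nu$ are distinct and $g$-separated. This can be done one at a time, since each $u_a$ rules out fewer than $4g+2gm^2$ later values.

We look for an integer $e$ such that $n_a=e+u_a$ works. Each required inequality can be ensured by prescribing the $g$ digits of $\sigma$ that follow position $e+u_a-i_\nu$. These blocks are disjoint and lie within $2\Lambda+2g$ consecutive positions. As $\sigma$ is rich, a suitable $e$ occurs once in every period, as soon as the blocks are past the preperiod. Take $A$ to be the sum of $\Lambda$ and the lengths of the period and the preperiod.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{collision}]
\emph{Step 1: choosing a point near $\beta$.}
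Let $\zeta=z+\sum d_ik^{-i}\in z+E_s$ have quotient $\beta$, and put $z_h=k^hz+[d_1\cdots d_h]$. Then $z_h=k^h\zeta+O(1)$, so the integers $\varphi(z_h)$ are bounded. Restrict $h$ to an infinite set on which $\varphi(z_h)$ has a constant value $r$ and the path $d_1\cdots d_h$ has a constant last state $t$.

Since $T_t$ contains an interval, there is $e\in E_t$ such that $\sigma=\tau\Delta$ is rich, where $\tau=(r+\varphi(e))/\zeta_2$. Let $A$ be given by Lemma~\ref{rich}. The points $\alpha_h=\quo(z_h+e)$ lie in $F$, tend to $\beta$, and satisfy
$$q\alpha_h-p=k^{-h}\tau+O(k^{-2h}).$$
Take $h$ large, and put $G=\lfloor 2h/5\rfloor$. Implied constants below do not depend on $h$ or on the stage of the induction. We consider real numbers $\alpha$ for which $\eps=q\alpha-p$ satisfies
\begin{equation}
|\eps-k^{-h}\tau|<k^{-h-G}.
\label{near}
\end{equation}
They form an open interval containing $\alpha_h$.

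\medskip
\emph{Step 2: remainders.}
Fix such an $\alpha$ and a real number $y$. For a path $w$ from $s$, let $[w]_2$ be the second coordinate of $[w]$, and define
$$\rho(w)=k^{|w|}y-q\pi_\alpha[w]=k^{|w|}y-\varphi[w]+\eps[w]_2 .$$
If $\rho$ is bounded on some set of arbitrarily long paths, then $y\in q\pi_\alpha(E_s)$ by compactness. For $n\geq|w|$, let $f_w(n)$ be $k^{n-|w|}\rho(w)$ modulo $1$. We use two rules.
\begin{itemize}
\item[(R1)] We have $\rho(ww')=k^{|w'|}\rho(w)-\varphi[w']+\eps[w']_2$. So for $n\geq|ww'|$, appending $w'$ changes $f_w(n)$ by at most $|\eps|k^{n-|w|}$.
\item[(R2)] Suppose that the path $v$ occurs in $w$, ending at position $i$. Replacing it by $v'$ gives a path with the same last state. It adds $\eps\Delta k^{|w|-i}$ to $\rho(w)$, and it adds $\eps\Delta k^{n-i}$ to $f_w(n)$.
\end{itemize}

A \emph{$j$-cluster} is a $2g$-separated set of $m$ integers in a subinterval of $[jG,jG+A]$ of length $\Lambda$. For $j\geq2$, call a path $w$ from $s$ \emph{$j$-good} if $jG\leq|w|\leq jG+A+g$ and the following hold.
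\begin{itemize}
\item[(a)] The $\gamma/2$-neighbourhood of $\rho(w)$ lies in $T_{t(w)}$.
\item[(b)] For $j'=j-1$ and for $j'=j$, there are $m$ disjoint occurrences of $v$ in $w$ whose end positions are $g$-separated and lie in a subinterval of $[j'G,j'G+A+g]$ of length $\Lambda+g$.
\item[(c)] $\|f_w(n)-\theta\|<\gamma$ for all $n$ in some $(j+1)$-cluster.
\end{itemize}

\medskip
\emph{Step 3: if there is a $j$-good path $w$, then there is a $(j+1)$-good path.}
Let $i_1<\cdots<i_m$ be the end positions in (b) for $j'=j-1$. Apply Lemma~\ref{rich} with $n=(j+2)G-h$. This is allowed, since $n=(j-1)G+G/2+O(1)$. We obtain $n_1,\ldots,n_R$ with $n_a-i_\nu=G/2+O(1)$.

Switch the occurrences with index in a set $\mathcal J\subseteq\{1,\ldots,m\}$ from $v$ to $v'$. By (R2) and \eqref{near}, this adds to $f_w(n_a+h)$ the amount
$$\sum_{\nu\in\mathcal J}\sigma k^{n_a-i_\nu}+O(k^{-G/2}).$$
Modulo $1$, this is within $\gamma/4+O(k^{-G/2})$ of $\sum_{\nu\in\mathcal J}2^{-\nu}$. As $\mathcal J$ varies, the last sum runs through all multiples of $2^{-m}$ in $[0,1)$. So for each $a$, some $\mathcal J$ brings $f_w(n_a+h)$ within $\gamma/2$ of $\theta$. There are $m2^m$ values of $a$ and only $2^m$ sets $\mathcal J$, so one set works for $m$ values of $a$.

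Use this set, and call the new path $\tilde w$. Then $\|f_{\tilde w}(n)-\theta\|<\gamma/2$ on a $(j+2)$-cluster. The switches change $\rho(w)$ by $O(k^{G-h})$. On the $(j+1)$-cluster of (c), they change $f_w$ by $O(k^{2G-h})=O(k^{-G/2})$. Hence $\rho(\tilde w)\in T_{t(\tilde w)}$, and $\|f_{\tilde w}(n)-\theta\|<2\gamma$ on that cluster.

We now extend $\tilde w$ by a path $w'$, keeping the number
$$y'=k^{|w'|}\rho(\tilde w)-\varphi[w']$$
in the set $T_t$ of the current state $t$. By \eqref{tile} we can always do this for one more letter. When the total length $n$ belongs to the $(j+1)$-cluster, we have $y'\equiv f_{\tilde w}(n)\pmod 1$, and we follow the path given by Lemma~\ref{magic}. It ends before the next element of the cluster. We stop after the last of these $m$ paths.

The path $\tilde ww'$ has the right length and satisfies (b) for $j$ and $j+1$. The $\gamma$-neighbourhood of the final $y'$ lies in $T_{t_1}$, and $\rho(\tilde ww')=y'+O(k^{G-h})$ by (R1). This gives (a). Also by (R1), appending $w'$ changes $f_{\tilde w}$ by $O(k^{2G-h})$ on the $(j+2)$-cluster. This gives (c).

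\medskip
\emph{Step 4: starting the induction.}
Go from $s$ to $t_1$, and then repeat a closed path of length at most $g$ that ends with $v$. Stopping at a suitable time gives a path $w$ that ends at $t_1$ and satisfies (b) and the length condition for $j=2$.

Conditions (a) and (c) concern only the number $\rho(w)$. Condition (a) holds on an interval of length $\gamma$. Condition (c) can be ensured by prescribing boundedly many digits of $\rho(w)$ at depth $G+O(1)$. So both hold on a nonempty open set of values of $\rho(w)$.

Since $\rho(w)$ is continuous in $(\alpha,y)$, there are open intervals $U\ni\alpha_h$ and $J$ such that \eqref{near} holds and $w$ is $2$-good for all $\alpha\in U$ and $y\in J$. By Steps 2 and 3,
\begin{equation}
J\subseteq q\pi_\alpha(E_s)\qquad\text{for all }\alpha\in U .
\label{stable}
\end{equation}

\medskip
\emph{Step 5: an interval in $F$.}
Take a long prefix of a path that gives $\alpha_h\in F$, and extend it by a bounded number of letters to a path $u$ ending at $s$. The vector $z'=k^{|u|}z+[u]$ has a large second coordinate, its quotient is close to $\alpha_h$, and $\quo(z'+E_s)\subseteq F$.

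The numbers $\alpha$ with $-q\pi_\alpha(z')\in J$ form an interval within $O(1/z_2')$ of $\quo(z')$, where the constant now depends on $J$. If $u$ is long enough, this interval lies in $U$ and is as close to $\alpha_h$ as we like. For each $\alpha$ in it, \eqref{stable} gives $e'\in E_s$ with $\pi_\alpha(z'+e')=0$. Thus $\alpha\in F$. Since $\alpha_h\to\beta$, the theorem follows.
\end{proof}

\section{Gaps}

We now bring in the second base.

\begin{theorem}
Let $F$ and $F'$ be pieces in multiplicatively independent bases $k$ and $\ell$. Let $I$ be an open interval such that $F\cap I=F'\cap I$, and suppose that this set is nonempty and has no isolated points. Then it contains an interval.
\label{core}
\end{theorem}

We write $\meas$ for Lebesgue measure on $\Ree$, and $\mathcal H^1$ for one-dimensional Hausdorff measure. We use the following consequence of Besicovitch's projection theorem and the existence of tangents to rectifiable sets; see \cite[Theorems 6.2, 15.19 and 18.1]{Mattila}.

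\begin{theorem}
Let $E\subseteq\Ree^2$ be compact, with $\mathcal H^1(E)<\infty$. Suppose that $\meas\pi_\alpha(E)>0$ for a set of $\alpha$ of positive measure. Then there are a point $e\in E$ and a line through $e$ with this property: for each $\eta>0$, the points of $E$ within distance $r$ of $e$, and at distance more than $\eta r$ from the line, have $\mathcal H^1$-measure $o(r)$ as $r\to0$.
\label{bes}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{core}]
Suppose that $F\cap I$ contains no interval. Write $F=\quo(z+E_s)$, and let $N$ be the number of states in the component of $s$. All states and paths below belong to this component.

Only finitely many $\alpha$ give $\pi_\alpha$ equal values at two points of one of the sets $V_t$ of Lemma~\ref{polygon}. Shrink $I$, keeping $F\cap I$ nonempty, so that its closure lies in $(0,\infty)$ and avoids these $\alpha$. Then there is $c_1>0$ such that, if $\alpha\in I$ and $a$ is the point of $V_t$ minimizing $\pi_\alpha$, we have
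\begin{equation}
\pi_\alpha(e-a)\geq c_1|e-a|\qquad\text{for all }e\in E_t .
\label{cone}
\end{equation}
Indeed, this holds for $e\in V_t$ by compactness, and it passes to convex combinations. Also, for the points of $z+E_s$ with quotient in $I$, the second coordinate lies between two positive constants. Below, the constants $c_i$ and $C$ depend only on the component, $z$ and $I$.

Call $\beta\in F\cap I$ a \emph{gap end} if $F$ misses $(\beta-\delta,\beta)$ for some $\delta>0$. Gap ends are dense in $F\cap I$.

\medskip
\emph{Step 1: the points over a gap end.}
Let $\beta$ be a gap end, and let $n_0$ be large. If a cylinder of level $n_0$ of $z+E_s$ meets the line $\pi_\beta=0$, then its quotients are close to $\beta$, and hence at least $\beta$. So $\pi_\beta\geq0$ on this cylinder. By \eqref{cone} it meets the line in only one point, namely
\begin{equation}
z+k^{-n_0}([w]+a),
\label{vertex}
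\end{equation}
where $w$ is its path and $a$ minimizes $\pi_\beta$ on $V_{t(w)}$.

Thus the line meets $z+E_s$ in finitely many points $\zeta^1,\ldots,\zeta^M$. They are rational, so $\beta$ is rational. If $D$ is a common denominator for all the $V_t$, then $k^n\zeta^i\in D^{-1}\Zee^2$ for $n\geq n_0$.

\medskip
\emph{Step 2: the projection at a gap end contains an interval.}
Apply Lemma~\ref{pump} to $F'$. We get points $x_m$ such that $\ell^{bm}(x_m-\beta)$ has a nonzero limit. For large $m$ they lie in $F\cap I$, so the limit is positive. Fix $\xi\in(0,1]$. Since $\log k/\log\ell$ is irrational, Kronecker's theorem gives a sequence of pairs $(n,m)$, with both entries tending to infinity, along which
$$k^n(x_m-\beta)\to\xi .$$

Write $x_m=\quo(\zeta)$ with $\zeta\in z+E_s$. For large $m$, the point $\zeta$ lies in a cylinder of level $n_0$ that meets the line. After passing to a subsequence, it meets the line at a fixed point $\zeta^i$. By \eqref{lin} and \eqref{cone} we have $|\zeta-\zeta^i|\leq Ck^{-n}$. By \eqref{self}, the vector $k^n\zeta$ lies in $\Zee^2+E_t$ for some $t$.

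Therefore $k^n(\zeta-\zeta^i)$ lies in the compact set
$$K=\bigcup_t\ \bigcup_{\substack{a\in D^{-1}\Zee^2\\ |a|\leq C+2}}(a+E_t),$$
which does not depend on $\beta$. Now $k^n(x_m-\beta)=\pi_\beta(k^n(\zeta-\zeta^i))/\zeta_2$. Passing to the limit, we find that
$$(0,1]\subseteq\bigcup_{1\leq i\leq M}\pi_\beta(K)/\zeta^i_2 .$$
The right side is a finite union of affine images of the closed sets $\pi_\beta(E_t)$. So one of these sets contains an interval, and one has measure at least $c_2/M$. Each $E_t$ contains a translate of every other, scaled by a factor at least $k^{-N}$. Hence
\begin{equation}
\text{every $\pi_\beta(E_t)$ contains an interval and has measure at least $c_3/M$.}
\label{long}
\end{equation}

\medskip
\emph{Step 3: the projections are uniformly long.}
If there were a collision for a gap end $\beta$, then \eqref{long} and Theorem~\ref{collision} would give an interval in $F\cap I$. So no gap end has a collision.

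Two paths in \eqref{vertex} with the same last state have the same $a$, and so the same value of $\pi_\beta$. If distinct, they would form a collision. Hence $M\leq N$ at every gap end. Since $E_t$ is compact, the function $\alpha\mapsto\meas\pi_\alpha(E_t)$ is upper semicontinuous. As gap ends are dense in $F\cap I$, we obtain
\begin{equation}
\meas\pi_\alpha(E_t)\geq c_3/N\qquad\text{for all $t$ and all }\alpha\in F\cap I .
\label{uniform}
\end{equation}

\medskip
\emph{Step 4: $F\cap I$ has positive measure.}
Fix one gap end. The paths of length $n$ from $s$ with a given last state have distinct values of $\varphi$, and these values are integers of size $O(k^n)$. So there are $O(k^n)$ paths of length $n$ from $s$. It follows that $\mathcal H^1(E_s)<\infty$, and that the adjacency matrix $B$ of the component has spectral radius at most $k$.

Let $\alpha\in F\cap I$, and let $\mu$ be the positive vector with entries $\meas\pi_\alpha(E_t)$. By \eqref{self} we have $k\mu\leq B\mu$. Multiplying by a positive left Perron eigenvector of $B$ shows that the spectral radius is $k$ and that $B\mu=k\mu$. So the measures of the projections of the cylinders of level $n$ add up to the measure of their union. These projections are therefore disjoint up to null sets.

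Each of them has diameter $O(k^{-n})$ and, by \eqref{uniform}, measure at least $c_3k^{-n}/N$. By \eqref{lin}, at most $c_4$ cylinders of level $n$ of $z+E_s$ contain a point with quotient within $k^{-n}$ of $\alpha$.

Now choose a cylinder whose set of quotients $F_0$ lies in $I$. For some $c>0$ and all large $n$, it contains at least $ck^n$ cylinders of level $n$. Choose a point in each. By the preceding paragraph, at least $ck^n/c_4$ of their quotients are pairwise at least $k^{-n}$ apart. So the $k^{-n}$-neighbourhood of the compact set $F_0$ has measure at least $c/c_4$, for all large $n$. Thus $\meas F_0>0$.

\medskip
\emph{Step 5: $E_s$ lies on a line.}
By Step 4 and \eqref{uniform}, Theorem~\ref{bes} applies to $E_s$. Let $e$ be the point it provides. For each $n$, take a cylinder $k^{-n}([w]+E_t)$ containing $e$. Along a subsequence, $t$ is constant and $k^ne-[w]$ converges. Magnifying by $k^n$ and passing to the limit shows that $\mathcal H^1$-almost all of $E_t$ lies on a line.

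By \eqref{uniform}, every cylinder of $E_t$ has positive $\mathcal H^1$-measure, and so meets this line. Hence $E_t$ lies on a line, and so does $E_s$.

The line containing $z+E_s$ misses the origin, since $F$ has more than one point. So $\quo$ is injective on $z+E_s$. By \eqref{long}, every cylinder contains a segment of this line. In particular $F_0$ contains an interval, which is a contradiction.
\end{proof}

We can now prove the two theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{closure}]
Let $Y$ be the set of points of $X$ all of whose neighbourhoods contain uncountably many points of $X$. Then $X\setminus Y$ is countable. The set $Y$ is closed, has no isolated points, and contains every closed subset of $X$ without isolated points. It suffices to show that $X$ contains an interval inside every open interval $I$ that meets $Y$.

By Lemma~\ref{pieces}, $X$ is a countable union of points and pieces in base $k$. By Baire's theorem we can shrink $I$, still meeting $Y$, so that $Y\cap I$ lies in one such piece $F$. This piece is not a single point, so $F\subseteq Y$ by Lemma~\ref{perfect}. Thus $F\cap I=Y\cap I$. Repeat the argument in base $\ell$, and apply Theorem~\ref{core}.
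\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) $\implies$ (c): The closure of $S$ has empty interior, so it is countable by Theorem~\ref{closure}. Now apply Theorem~\ref{countable}.

(c) $\implies$ (b): A fractional progression is the quotient set of $(b,d)+\Enn(a,c)$.

(b) $\implies$ (a): A semilinear set is recognized by a finite automaton in every base, and so is its subset of pairs with nonzero denominator.
\end{proof}

Since we may intersect with intervals, Theorem~\ref{main} also gives information about sets that are dense somewhere.

\begin{corollary}
Let $S\subseteq\Quep$ be automatic in two multiplicatively independent bases, and let $J$ be an interval whose endpoints are rational or infinite. Then either $S$ is dense in a subinterval of $J$, or $S\cap J$ is a finite union of fractional progressions.
\end{corollary}

\begin{corollary}
A nowhere dense $k$-automatic set of rationals with infinitely many accumulation points is not automatic in any base multiplicatively independent of $k$.
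\end{corollary}

\section{Open problems}

Let $S\subseteq\Quep$ be automatic in two multiplicatively independent bases.

\begin{enumerate}
\item Is the closure of $S$ always the closure of $q(A)$ for a semilinear set $A$? In particular, does its interior have only finitely many connected components?

\item Does Conjecture~\ref{conj} hold if $\Quep\setminus S$ is also automatic in both bases?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AB} B. Adamczewski and J. Bell, An analogue of Cobham's theorem for fractals, \emph{Trans. Amer. Math. Soc.} \textbf{363} (2011), 4421--4442.

\bibitem{BBB} B. Boigelot, J. Brusten, and V. Bruy\`ere, On the sets of real numbers recognized by finite automata in multiple bases, \emph{Log. Methods Comput. Sci.} \textbf{6} (2010), no.~1.

\bibitem{CLR} \'E. Charlier, J. Leroy, and M. Rigo, An analogue of Cobham's theorem for graph directed iterated function systems, \emph{Adv. Math.} \textbf{280} (2015), 86--120.

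\bibitem{Cobham} A. Cobham, On the base-dependence of sets of numbers recognizable by finite automata, \emph{Math. Systems Theory} \textbf{3} (1969), 186--192.

\bibitem{ESS} J. Endrullis, J. Shallit, and T. Smith, Undecidability and finite automata, in \emph{Developments in Language Theory}, Springer, 2017. arXiv:1702.01394.

\bibitem{FW} D.-J. Feng and Y. Wang, On the structures of generating iterated function systems of Cantor sets, \emph{Adv. Math.} \textbf{222} (2009), 1964--1981.

\bibitem{Mattila} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{MY} C. G. Moreira and J.-C. Yoccoz, Stable intersections of regular Cantor sets with large Hausdorff dimensions, \emph{Ann. of Math.} \textbf{154} (2001), 45--96.

\bibitem{RS} E. Rowland and J. Shallit, Automatic sets of rational numbers, \emph{Internat. J. Found. Comput. Sci.} \textbf{26} (2015), 343--365. arXiv:1110.2382.

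\bibitem{SS} L. Schaeffer and J. Shallit, The critical exponent is computable for automatic sequences, \emph{Internat. J. Found. Comput. Sci.} \textbf{23} (2012), 1611--1626.

\bibitem{Schief} A. Schief, Separation properties for self-similar sets, \emph{Proc. Amer. Math. Soc.} \textbf{122} (1994), 111--115.

\bibitem{SiSo} K. Simon and B. Solomyak, Visibility for self-similar sets of dimension one in the plane, \emph{Real Anal. Exchange} \textbf{32} (2006/07), 67--78.

\bibitem{Tak} Y. Takahashi, On the interior of projections of planar self-similar sets, arXiv:1807.11801, 2018.

\end{thebibliography}

\end{document}
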